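\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\cP{{\mathcal P}}

\begin{document}

\title{Seeds, Recurrence and Percolation in the Secrecy Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the secrecy graph, each node of a wireless network sends a directed edge to every node that is nearer to it
than its nearest eavesdropper. Suppose that the nodes and eavesdroppers form independent Poisson processes in
$\R^d$, of intensities 1 and $\lambda$. Sarkar and Haenggi showed that the probability that a given node reaches
infinitely many others is zero if $\lambda\ge1$, and tends to $1-\lambda$ as $d\to\infty$ if $\lambda<1$. We give
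a short proof of this theorem, in which the estimates for branching random walks are replaced by the recurrence
of one planar random walk. We also recover, and slightly improve, their rigorous lower bounds on the planar
thresholds, without using a computer.
\end{abstract}

\section{Introduction}

Haenggi~\cite{Hae} introduced the {\em secrecy graph} to describe which links of a wireless network can be used
without being overheard. A basic question is how many eavesdroppers the network can tolerate if a message is to
be relayed arbitrarily far.

Sarkar and Haenggi~\cite{SH} answered this question in high dimensions. They showed that the probability of
reaching infinitely many nodes converges to the survival probability of a geometric branching process. Their
proof adapts a method of Penrose~\cite{Pen} and of H\"aggstr\"om and Meester~\cite{HM}, and passes through six
branching random walks and ten lemmas.

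The main purpose of this paper is to prove the same theorem from two lemmas, using only classical facts and no
result of~\cite{HM,Pen,SH}. In a separate short section, we prove a bound in the plane which implies the
lower bounds obtained in~\cite{SH} by numerical optimization.

\section{Model}

The nodes, or {\em black points}, form a Poisson process $\cP$ of intensity 1 in $\R^d$. The eavesdroppers, or
{\em red points}, form an independent Poisson process $\cP'$ of intensity $\lambda>0$. Write $B(x,r)$ for the open
ball with center $x$ and radius $r$. The directed graph $\vec G_{\rm sec}$ has the black points as its vertices,
and has an edge from $x$ to $y\ne x$ whenever $B(x,\|x-y\|)$ is free of red points. The undirected graph
$G'_{\rm sec}$ joins $x$ and $y$ when both directed edges are present. Neither graph is affected by a dilation
of $\R^d$.

\section{Percolation}

Add a black point at the origin $O$. Its {\em out-component} consists of the black points that can be reached
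from $O$ along directed paths, and $\theta_{{\bf O},d}(\lambda)$ is the probability that this set is infinite.
Section~\ref{s:high} concerns this probability. Section~\ref{s:plane}, which is independent of it, concerns the
critical intensities in the plane.

\subsection{Branching processes (\cite{GN},~\cite{HM},~\cite{Pen},~\cite{SH})}\label{s:high}

We begin with the upper bound. It is proved in~\cite{SH} by comparison with a branching process, and we use the
familiar random walk form of that comparison.

\begin{proposition}\label{p:upper}
For all $d$ and $\lambda$, we have $\theta_{{\bf O},d}(\lambda)\le\max\{0,1-\lambda\}$.
\end{proposition}
\begin{proof}
Given the set $\cP\cup\cP'$, its points are independently black with probability $1/(1+\lambda)$, and red
otherwise. Starting with $O$, give each known black point one turn, in order of discovery. During the turn of $x$,
look at the colours of the other points in order of distance from $x$, until a red one is met. This procedure
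finds the whole out-component of $O$.

Suppose that $b_n$ of the first $n$ points whose colours are exposed are black, and $r_n$ are red. Each newly
exposed red point ends a turn. So if $r_n=b_n+1$, then every known black point has had its turn, and the
out-component is finite. Now $1+b_n-r_n$, continued independently if the procedure stops, is a random walk from 1
which moves up with probability $1/(1+\lambda)$ and down otherwise. By the gambler's ruin formula, it avoids 0
with probability $\max\{0,1-\lambda\}$.
\end{proof}

The theorem of Sarkar and Haenggi says that this bound is asymptotically sharp.

\begin{theorem}[{\cite[Theorem 4]{SH}}]\label{t:main}
For $\lambda\ge1$, we have $\theta_{{\bf O},d}(\lambda)=0$ in every dimension. For $\lambda<1$, we have
$\lim_{d\to\infty}\theta_{{\bf O},d}(\lambda)=1-\lambda$.
\end{theorem}

The established approach to such results~\cite{HM,Pen}, used also in~\cite{GN,GL,SH}, is to explore the cluster
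in steps indexed by a planar lattice, using the projection
\[
L(x_1,\ldots,x_d)=\sqrt d\,(x_1,x_2),
\]
and to couple each step with a branching random walk. We keep this framework, but deal differently with its three
difficulties.

First, a step must be unlikely to die out. In~\cite{SH}, this is arranged by passing a large population from each
step to the next. A single point suffices in~\cite{GN,HM}, where extinction is impossible or can be made rare. We
also pass on a single point, a {\em seed}, which is already known to have an unusually large ball free of red
points. (The name, and the idea of restarting from a rare favourable configuration, come from Grimmett and
Marstrand~\cite{GM}.) Second, a step must reach prescribed squares in the plane. We need no estimate for this,
since any one infinite line of descent is a recurrent random walk. Third, earlier steps must not interfere. Here
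we just count: only $O(d)$ earlier points are within reach, and each interferes with probability $O(d^{-2})$.

By Proposition~\ref{p:upper}, only the lower bound for $\lambda<1$ remains to be proved. Fix $\lambda<1$ and
$0<\delta<\min\{1-\lambda,1/8\}$.

Consider the following branching random walk in $\R^2$, with a parameter $K\ge1$. Each particle receives an
independent exponential random variable $V$ of rate $\lambda$. If $V>K$, the particle is a {\em seed}, and has no
children. Otherwise it has ${\rm Po}(V)$ children, whose displacements from it are independent standard Gaussian
vectors. In an {\em ordinary start}, we begin with one particle at the origin. In a {\em seed start}, we begin
with ${\rm Po}(K)$ particles at independent standard Gaussian positions. We list the particles in breadth-first
order. Finally, cut $[-2,2]^2$ into 64 squares of side $1/2$, and call their interiors {\em targets}.

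\begin{lemma}\label{l:walk}
There exist $K$ and $N$ such that the event that every target contains a seed from among the first $N$ particles
has probability greater than $1-\lambda-2\delta$ for an ordinary start, and greater than $1-\delta$ for a seed
start.
\end{lemma}
\begin{proof}
Put $s=\lambda+\delta$. The generating function $f$ of the offspring distribution satisfies
\[
f(s)=\int_0^K\lambda e^{-\lambda v}e^{-(1-s)v}\,dv+e^{-\lambda K}\le\frac{\lambda}{1+\lambda-s}+e^{-\lambda K}.
\]
The last fraction is less than $s$, because $(s-\lambda)(1-s)>0$. Choose $K$ so large that $f(s)\le s$ and
$e^{-K(1-s)}<\delta$. The extinction probability is then at most $s$ for an ordinary start, and hence at most
$e^{-K(1-s)}<\delta$ for a seed start.

On the event of survival, choose an infinite line of descent by looking only at the family tree. The positions
along this line form a planar random walk with standard Gaussian increments. Such a walk almost surely visits
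every nonempty open set infinitely often~\cite{CF}, so each target contains infinitely many particles.

If we generate the particles in order, then the variable $V$ of each particle is independent of its position and
of all that came before. So the probability that a given target contains at least $m$ particles, and that none of
the first $m$ is a seed, is at most $(1-e^{-\lambda K})^m$. This tends to zero. Hence, almost surely on survival,
every target contains a seed, and any sufficiently large $N$ will do.
\end{proof}

We fix these values of $K$ and $N$, and turn to the exploration. Dilate $\R^d$ so that a ball of radius $r$
contains on average $r^d$ points of $\cP$, and take $d$ so large that $R=K^{1/d}\le1.1$. We use two operations on
a black point $y$, one for each colour.
\begin{itemize}
\item To {\em scan} $y$, grow a closed ball about $y$, looking only at $\cP'$, until it meets a red point or its
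radius reaches $R$. Call the final ball $B_y$. If no red point was met, $y$ is a {\em seed}.
\item To {\em harvest} a scanned point $y$, reveal the points of $\cP$ in the part of $B_y$ that no earlier harvest
has covered. These are the {\em children} of $y$. They are all out-neighbours of $y$.
\end{itemize}
Scanned black points, and red points which have stopped a scan, are said to be {\em marked}.

A {\em step} maintains a queue of black points. Each harvest adds its children to the back of the queue, in order
of distance from their parent. The first step starts at $O$, and begins by putting $O$ in the queue. Every other
step starts at a seed found earlier, and begins by harvesting that seed. The step then repeats the following
instruction.
\begin{quote}
Remove the first point $y$ from the queue. If $y$ is at distance less than $0.9$ from a point already scanned, in
this step or an earlier one, end the step. Otherwise scan $y$, and then harvest it unless it is a seed.
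\end{quote}
The step also ends when the queue is empty, or after $N$ repetitions. Any points left in the queue are discarded.

Steps are indexed by sites $z\in\Z^2$, the first being step $(0,0)$. Write $S_z=z+[0,1)^2$. Step $z$
{\em succeeds} if, for each of the four neighbours $z'$ of $z$, it finds a seed $y$ with $L(y)\in S_{z'}$.
Otherwise it {\em fails}. As long as some untried site is adjacent to a successful one, we take the first such
site $z$ in a fixed enumeration of $\Z^2$, and run step $z$ from the earliest seed $x$ found with $L(x)\in S_z$.
Thus different steps start over different squares, no point is harvested twice, and all scanned points belong to
the out-component of $O$. Three further facts hold throughout.
\begin{enumerate}
\item[(a)] A step marks at most $2N$ points, all within distance $D=1.1(N+1)$ of its starting point.
\item[(b)] A seed $x$ is at distance at least $0.9$ from every other marked point. For black points this is
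enforced by the instruction, and for red points it holds because $B_x$ has radius $R\ge1$.
\item[(c)] Given everything revealed so far, $\cP'$ outside the scanned balls and $\cP$ outside the harvested
balls are independent Poisson processes with their original intensities. Indeed, each operation is determined by
the past, and reveals one process either in a given set or out to its nearest point from a given center.
\end{enumerate}

\begin{lemma}\label{l:step}
For all sufficiently large $d$, the first step succeeds with probability at least $1-\lambda-2\delta$, and each
later step succeeds with conditional probability at least $1-\delta$, whatever the history of the earlier steps.
\end{lemma}
\begin{proof}
Fix the history, and let $x$ be the starting point of the step. By (c), we may simulate the step by giving each
operation a new independent Poisson process of the appropriate colour on $\R^d$, and using it only where that
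colour has not yet been revealed. The {\em free step} from $x$ uses the same processes in the same way, except
that each operation sees the whole of its own process and nothing else, and the $0.9$ rule is ignored. We regard
a red point which stops the free scan of $y$ as having parent $y$. We shall show that the free step is likely to
succeed, and that it usually agrees with the true step.

\smallskip\noindent{\em The free step.}
Seen from the point $y$ being scanned or harvested, the new process consists of points $y+t^{1/d}u$. Here the
values $t$ form a Poisson process on $(0,\infty)$, of rate $\lambda$ for a scan and 1 for a harvest, and the
directions $u$ are independent uniform unit vectors. The law of the values $t$ does not depend on $d$. They
determine the family tree, the order and the seeds of the scanned points, and these are distributed exactly as
for the first $N$ particles in Lemma~\ref{l:walk}, with $V$ the smallest value of $t$ in a scan. The first step
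corresponds to an ordinary start, and the others to a seed start.

Each direction may be written as $u=g/\|g\|$, where $g=(g_1,\ldots,g_d)$ is an initial segment of a sequence of
independent standard normal variables. As $d\to\infty$, the law of large numbers gives, almost surely,
\[
t^{1/d}\to1\qquad\text{and}\qquad L(t^{1/d}u)\to(g_1,g_2).
\]
The first limit shows that the event $A$, that each point marked by the free step is at distance at least $0.9$
from its parent (if it has one), has probability $1-o(1)$. The second shows that the vectors $L(y-x)$, for the
scanned points $y$, converge to the positions of the particles in Lemma~\ref{l:walk}. The targets are open, and
each of the four squares $S_{z'}-L(x)$ contains a target. So the free step succeeds with probability at least that
of the event in Lemma~\ref{l:walk}, less $o(1)$. Neither error term depends on $x$ or on the history.

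\smallskip\noindent{\em Agreement of the two steps.}
List the points marked by the free step, in order, as $w_1,\ldots,w_n$, where $n\le2N$. The {\em predecessors} of
$w_i$ are $w_1,\ldots,w_{i-1}$ and the points marked in earlier steps. Call $w_i$ {\em crowded} if it is within
distance $1.1$ of a predecessor other than its parent.

If $A$ holds and no point is crowded, then the two steps scan the same points and obtain the same balls. To see
this, suppose that they have agreed so far. The true queue is then the free queue, less those points which were
born in previously harvested balls. The next point $y$ scanned by the free step is not one of these, since it is
not crowded and all balls have radius at most $1.1$. So $y$ also heads the true queue. As $A$ holds and $y$ is not
crowded, $y$ passes the $0.9$ rule, and no marked red point is within distance $R$ of it. Finally, the red point
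which stops the free scan of $y$, if there is one, is not crowded, and so lies outside all previously scanned
balls. Hence the two scans of $y$ agree.

\smallskip\noindent{\em Crowding is unlikely.}
Condition on the values $t$, suppose that $A$ holds, and reveal the directions of $w_1,w_2,\ldots$ in turn.
Suppose that none of $w_1,\ldots,w_{i-1}$ is crowded. Let $p$ be the parent of $w_i$, and let $q$ be another
predecessor. Then $\|p-q\|\ge0.9$. Indeed, if both were marked in earlier steps, then $p=x$ and (b) applies.
Otherwise the later of the two is an uncrowded point $w_k$, which either has the other as its parent or is more
than $1.1$ away from it.

Let $\phi$ be the angle between $w_i-p$ and $q-p$. If $\|w_i-q\|\le1.1$, then the cosine rule gives
\[
1.21\ge\|w_i-q\|^2\ge2\|w_i-p\|\,\|q-p\|\,(1-\cos\phi)\ge1.62\,(1-\cos\phi),
\]
so that $\cos\phi>1/4$. The direction of $w_i-p$ is still uniform, so $\cos\phi$ is distributed as $g_1/\|g\|$.
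This ratio is independent of $\|g\|$, so its fourth moment is $\E g_1^4/\E\|g\|^4=3/(d(d+2))$. By Markov's
inequality, $\|w_i-q\|\le1.1$ has conditional probability at most $768/d^2$.

By (a), which also holds for the free step, we need only consider points $q$ marked in steps starting within
distance $3D$ of $x$. These starting points project to within distance $3D\sqrt d$ of $L(x)$, and into different
unit squares. So there are at most $(6D\sqrt d+2)^2$ such steps, including the present one. Summing over $q$, and
over the index $i$ of the first crowded point, the probability that $A$ holds and some point is crowded is at most
\[
(2N)^2\,(6D\sqrt d+2)^2\,\frac{768}{d^2}=O(1/d).
\]

The true and free steps therefore agree with probability $1-o(1)$, uniformly in the history. Since the
inequalities in Lemma~\ref{l:walk} are strict, the result follows.
\end{proof}

We finish with the usual Peierls argument. If there are infinitely many steps, then their starting points are
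distinct, and the out-component of $O$ is infinite. Suppose instead that the first step succeeds but the
exploration ends. The successful sites then form a finite connected set containing $(0,0)$, and every other site
adjacent to this set has been tried and has failed. So $(0,0)$ is surrounded by a circuit of failed sites, in
which diagonal moves are allowed. A circuit of length $n$ around $(0,0)$ contains one of $(1,0),\ldots,(n,0)$, so
there are at most $n8^n$ of them. By Lemma~\ref{l:step} and successive conditioning, the probability that $n$
given sites other than $(0,0)$ are all tried and all fail is at most $\delta^n$. Consequently, for all large $d$,
\[
\theta_{{\bf O},d}(\lambda)\ge1-\lambda-2\delta-\sum_{n\ge4}n(8\delta)^n.
\]
As $\delta$ may be taken arbitrarily small, this and Proposition~\ref{p:upper} prove Theorem~\ref{t:main}.\qed

\subsection{Lattice percolation (\cite{BB},~\cite{Gil},~\cite{PW},~\cite{SH})}\label{s:plane}

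We now take $d=2$, with the original intensities 1 and $\lambda$. Let $\lambda_{\bf B}$ be the supremum of those
$\lambda$ for which $G'_{\rm sec}$ almost surely has an infinite component. Such a component is strongly connected
in $\vec G_{\rm sec}$. So $\lambda_{\bf B}$ is a lower bound for the corresponding thresholds
$\lambda_{\bf S},\lambda_{\bf I},\lambda_{\bf O}$ and $\lambda_{\bf U}$ for infinite strongly connected, in-, out-
and undirected components.

Comparison with a hexagonal tiling goes back to Gilbert~\cite{Gil}, and Pinto and Win~\cite{PW} applied lattice
comparisons to the secrecy graph. Using the rolling ball method of Balister and Bollob\'as~\cite{BB}, a theorem on
1-independent percolation, and a computer, Sarkar and Haenggi~\cite[Theorem 17]{SH} obtained
\[
\lambda_{\bf U}\ge0.002,\qquad\lambda_{\bf O},\lambda_{\bf I},\lambda_{\bf S}\ge0.0008,\qquad
\lambda_{\bf B}\ge0.0005.
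\]
We retain the idea of moving a disc along a segment and bounding the expected number of places where it gets
stuck. Doing this inside large hexagons makes the lattice model independent.

\begin{theorem}\label{t:plane}
We have $\lambda_{\bf B}\ge0.002$, and hence the same bound for all five thresholds.
\end{theorem}
\begin{proof}
Let $\lambda=0.002$ and $\rho=5/3$, and tile the plane with regular hexagons of side 10. A {\em spoke} joins the
center of a hexagon to the midpoint of a side, and has length $5\sqrt3$. A point of a hexagon $H$ is {\em covered}
if it is within distance $\rho$ of a black point in $H$. Call $H$ {\em open} if it contains no red point and its
six spokes are entirely covered. Different hexagons are open independently.

The union of two adjacent hexagons contains the rectangle of width 10 spanned by the two sides opposite their
common side. It therefore contains $B(c,5)$ for every $c$ on the segment joining their centers. Suppose that both
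hexagons are open, and that $u$ and $v$ are distinct black points within distance $\rho$ of such a point $c$. Then
$B(u,\|u-v\|)$ and $B(v,\|u-v\|)$ lie in $B(c,3\rho)=B(c,5)$, so $uv$ is an edge of $G'_{\rm sec}$. Given an
infinite path of open hexagons, join their successive centers to form a curve. This curve is connected, and lies
in the union of the locally finite family of closed discs of radius $\rho$ about the black points. So the
infinitely many black points within distance $\rho$ of it belong to one component of $G'_{\rm sec}$. Since
independent face percolation on the hexagonal lattice has critical probability $1/2$~\cite{Kes}, it suffices to
show that $H$ is open with probability greater than $1/2$.

Put $\beta=e^{-\pi\rho^2/2}<0.013$. The center of $H$ is uncovered with probability $\beta^2$. Suppose that it is
covered, but that some spoke is not entirely covered. Move outwards along this spoke to the end $c$ of the first
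covered interval. Then $B(c,\rho)\cap H$ contains no black point, and $c$ is the outer end of the chord cut from
the line of the spoke by the disc of radius $\rho$ about some black point.

Such chord ends occur at rate $2\rho$ along the line. Let $a(t)$ be the area of $B(c,\rho)\cap H$ when $c$ is at
distance $t$ from the outer end of the spoke. For $t\ge\rho$ we have $a(t)=\pi\rho^2$. On $[0,\rho]$ the function
$a$ is concave, with $a(0)=\pi\rho^2/2$, so there $a(t)\ge\pi\rho^2/2+\pi\rho t/2$. By the Mecke formula, the
expected number of such points $c$ on a given spoke is at most
\[
2\rho\int_0^{5\sqrt3}e^{-a(t)}\,dt\le2\rho\beta\int_0^\infty e^{-\pi\rho t/2}\,dt+10\sqrt3\,\rho\beta^2
\le\frac{4\beta}{\pi}+29\beta^2.
\]
So the six spokes fail to be covered with probability at most $24\beta/\pi+175\beta^2<0.13$. The area of $H$ is
$150\sqrt3<260$, so, independently, $H$ contains no red point with probability at least $e^{-0.52}>0.59$. Thus $H$
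is open with probability at least $0.87\times0.59>1/2$.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{t:main} rests on revealing the two colours at different times. The ball of a seed is
checked for red points when the seed is found, so no later discovery can shrink it, but the seed is harvested only
when it is needed. We have not tried to obtain a rate of convergence, and the suggestion in~\cite{SH} that the
critical intensity tends to 1 exponentially fast is not addressed here. In the plane, Theorem~\ref{t:plane}
remains far below the bound $\lambda_{\bf B}\ge0.09$ which the simulations in~\cite{SH} support.

\end{document}
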